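\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\def\O{\Omega}
\def\R{{\mathbb R}}
\def\g{\gamma}
\def\e{\varepsilon}
\def\tb{\tilde b}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The exact range of improved fractional Poincar\'e inequalities]
{The exact range of improved fractional Poincar\'e inequalities in
$\beta$-John domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the exponents for which the fractional Sobolev--Poincar\'e
inequality, weighted by powers of the distance to the boundary, holds in
every $\beta$-John domain, $\beta>1$. The endpoint conjectured by Drelichman
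and Dur\'an is attained except in one case, where a sharp logarithmic
correction is needed. We also determine the order of the best constant in
terms of the smoothness and truncation parameters in an arbitrary bounded
domain, and extend the known inequalities in John and H\"older-$\alpha$
domains.
\end{abstract}
\maketitle

\section{Introduction}

Let $\O\subset\R^n$, $n\ge2$, be a bounded domain and let
$d(x)=\dist(x,\partial\O)$. The exponents for which the \emph{improved
Poincar\'e inequality}
\begin{equation}\label{P}
\inf_{c\in\R}\|u-c\|_{L^q(\O,d^a)}\le C\|\nabla u\|_{L^p(\O,d^{\tb})}
\end{equation}
holds depend on how irregular $\O$ is. For $\beta$-John domains this
dependence was studied by Smith and Stegenga \cite{SS}, by Haj\l asz and
Koskela \cite{HK}, and by Kilpel\"ainen and Mal\'y \cite{KM}, to whom the
limiting case with $1<p<q$ is due; see also \cite{CW}.

The fractional counterpart of \eqref{P}, which without weights goes back to
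\cite{HV,DIV}, is
\begin{equation}\label{F}
\inf_{c\in\R}\|f-c\|_{L^q(\O,d^a)}\le C\left\{\int_\O\int_{|x-z|<\tau d(x)}
\frac{|f(z)-f(x)|^p}{|z-x|^{n+sp}}\,\delta(x,z)^b\,dz\,dx\right\}^{1/p}.
\end{equation}
Here $0<s<1$, $0<\tau\le\frac12$ and $\delta(x,z)=\min\{d(x),d(z)\}$. In any
domain it requires the Sobolev condition
\begin{equation}\label{S}
\frac1p-\frac1q\le\frac sn .
\end{equation}
Set
\begin{equation}\label{bstar}
b_*=\frac1\beta\Big(\frac{ap}q+n\min\Big\{1,\frac pq\Big\}+p-1\Big)+sp-p+1-n .
\end{equation}
For $p\le q$ and $a\ge0$, Drelichman and Dur\'an \cite{DD} proved \eqref{F} in
$\beta$-John domains when $b<b_*$, and also when $b=b_*$ if $\beta=1$ or
$p=1$. They expected $b=b_*$ to be admissible in general. For
H\"older-$\alpha$ domains they obtained a larger range of $b$ under the
restrictions $a=0$ and $p>1$, which they expected to be removable.

Results below the endpoint were also obtained by Guo \cite{G} and by Xuan
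\cite{X}, who records the endpoint with $\beta,p>1$ as open. For $p=q$,
L\'opez-Garc\'ia and Ojea allowed $a>-\alpha$ in H\"older-$\alpha$ domains
\cite{LO1} and $a>\dim_A\partial\O-n$ in John domains \cite{LO2}, where
$\dim_A$ is the Assouad dimension. Other weights in John domains are treated
in \cite{CDM}. The factor $(1-s)^{1/p}$ of Bourgain, Brezis and Mironescu
\cite{BBM} has recently been obtained by Huang, Lahti, Li and Wang
\cite{HLLW} in $\beta$-John domains for $p=1$ and $b=0$, with general measures
on the left. Lorist and Wagenaar \cite{LW} obtained it for Muckenhoupt pairs
of weights on cubes, from which one can pass to John domains.

Our main result, Theorem \ref{main}, is a necessary and sufficient condition.
\emph{Let $\beta>1$, $1\le p,q<\infty$ and $a,b\in\R$. Then \eqref{F} holds in
every $\beta$-John domain if and only if $a\ge0$, \eqref{S} holds, and at
least one of the following is true:}
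\begin{enumerate}
\item[(i)] $b<b_*$;
\item[(ii)] $b=b_*$, \emph{and} $a>0$ \emph{or} $p<q$ \emph{or} $p=1$;
\item[(iii)] $b\le(s-2)p$.
\end{enumerate}
Thus, for $p\le q$, the endpoint expected in \cite{DD} is attained unless
$a=0$, $p=q>1$ and $b_*>(s-2)p$. In that case it is not, and we find the exact
power of $\log(1/d)$ that restores the inequality. Under (iii) the inequality
holds in every bounded domain. This range goes beyond $b_*$ when $p<n-1$ and
$\beta$ is large.

We prove three further results. First, in any bounded domain and under
\eqref{S}, the best constant in \eqref{F} is comparable to
$(1-s)^{1/p}\tau^{s-1}$ times the best constant in \eqref{P} with
$\tb=b+(1-s)p$. Hence all our inequalities have the optimal dependence on $s$
and $\tau$. Second, in each John domain with $d^a$ integrable, the scale
invariant inequality with $p\le q$ holds \emph{if and only if}
$a>\dim_A\partial\O-n$. A geometric characterization of this kind was pointed
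out as missing in \cite{LO2}. Third, in H\"older-$\alpha$ domains we allow
$a>-\alpha$ for all $1\le p\le q$ satisfying \eqref{S}.

The reduction to \eqref{P} rests on smoothing by a Whitney partition of unity,
a device used for these seminorms in \cite{ADD}. To prove \eqref{P} we count
balls along curves as in \cite{HK} and then sum over their sizes without loss.
For $p<q$ and $a\ge0$ this step recovers the gradient inequality of \cite{KM}.
The counterexample refines the rooms and corridors of \cite{HK} in two ways.
The corridors form a tree, which produces the logarithm. Their walls are
fractal, so that a function can vary along them while its gradient vanishes
there, as in the examples of Whitney \cite{W} and Norton \cite{N}.

Section 2 fixes the notation and contains two lemmas. Section 3 deals with
arbitrary domains. John, $\beta$-John and H\"older-$\alpha$ domains are treated
in Sections 4, 5 and 6, and in each case optimality is discussed after the
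positive result.

\section{Notation and preliminaries}

We always assume $1\le p,q<\infty$, $0<s<1$ and $0<\tau\le\frac12$. We write
$\|f\|_{L^q(\O,w)}^q=\int_\O|f|^qw$, and $f_B$ is the mean of $f$ on $B$.
Inequality \eqref{P} is considered for locally Lipschitz functions and
\eqref{F} for locally integrable ones. The seminorm on the right of \eqref{F}
is denoted by $[f]$. The constants $C$ and $c$ may vary from line to line, and
$X\sim Y$ means $cX\le Y\le CX$. We put
\begin{equation}\label{exponents}
\tb=b+(1-s)p,\qquad \kappa=n+\tb-p,\qquad
\sigma=\beta\kappa+(\beta-1)(p-1).
\end{equation}
With this notation,
\begin{equation}\label{sigmastar}
\beta(b-b_*)=\sigma-\sigma_*,\qquad\text{where}\quad
\sigma_*=\frac{ap}q+n\min\Big\{1,\frac pq\Big\}.
\end{equation}

\begin{defi}
Let $\beta\ge1$. A bounded domain $\O$ is a $\beta$-John domain if there are
$x_0\in\O$ and $\lambda>0$ such that each $y\in\O$ is joined to $x_0$ by a
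curve $\g_y$ in $\O$, parametrized by arc length from $y$, with
$d(\g_y(t))\ge\lambda t^\beta$. A John domain is a $1$-John domain.
\end{defi}

The Assouad dimension $\dim_AE\le n$ of $E\subset\R^n$ is the infimum of those
$\nu$ for which $E\cap B(\xi,r)$ can be covered by $C(r/\rho)^\nu$ balls of
radius $\rho$ whenever $\xi\in E$ and $0<\rho<r$.

We call a positive measurable weight $w$ \emph{admissible}, with constant $A$,
if $A^{-1}\le w(z)/w(x)\le A$ whenever $|z-x|\le d(x)/2$. Products of powers of
$d$ and of
$$
L(x)=\log\frac{2\diam\O}{d(x)}
$$
are admissible. When testing inequalities we use that, for any measure $\mu$,
\begin{equation}\label{test}
\inf_{c\in\R}\int|u-c|^q\,d\mu\ge2^{-q}\min\big\{\mu(\{u=0\}),\mu(\{u=1\})\big\}.
\end{equation}

We need the following standard covering.

\begin{lemma}\label{cover}
Let $\O\subsetneq\R^n$ be open, possibly unbounded, and let $0<\e\le1/40$.
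There is a locally finite covering of $\O$ by balls $B_i=B(x_i,r_i)$, where
$r_i=\e d_i$ and $d_i=d(x_i)$, such that:
\begin{enumerate}
\item the balls $\frac13B_i$ are disjoint and the balls $B_i^*=6B_i$ have
bounded overlap;
\item if $2B_j$ meets $B_i$, then $d_j\sim d_i$ and $2B_j\subset B_i^*$;
\item there are nonnegative $\varphi_i\in C_0^\infty(2B_i)$ with
$\sum\varphi_i=1$ in $\O$ and $|\nabla\varphi_i|\le C/r_i$.
\end{enumerate}
All constants depend only on $n$.
\end{lemma}

\begin{proof}
Take a maximal disjoint family of balls $B(x_i,\e d_i/3)$. For $x\in\O$ there
is $i$ with $|x-x_i|<\e(d(x)+d_i)/3$, and $x\in B_i$ because $d$ is
$1$-Lipschitz. The same property gives $\frac45d_i\le d_j\le\frac54d_i$ in (2),
hence the inclusion, and also $d\sim d_i$ on $B_i^*$. Bounded overlap and local
finiteness follow by comparing volumes. For (3), divide cut-off functions equal
to $1$ on $B_i$ by their sum.
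\end{proof}

The next lemma is a form of the inequality of \cite{BBM}, where the idea of
monotonicity in $s$ also originates. We include a proof because we need all
values of $s$ and $p$.

\begin{lemma}\label{local}
Assume \eqref{S}. If $B$ is a ball of radius $r$ and $f\in L^1(B)$, then
$$
\Big(\frac1{|B|}\int_B|f-f_B|^q\Big)^{1/q}\le C\Big((1-s)\,r^{sp-n}
\int_B\int_B\frac{|f(z)-f(x)|^p}{|z-x|^{n+sp}}\,dz\,dx\Big)^{1/p},
$$
where $C=C(n,p,q)$.
\end{lemma}

\begin{proof}
By scaling let $\diam B=1$. Denote the double integral by $E_s$ and assume that
it is finite. Put $\Delta(h)=\int_{B\cap(B-h)}|f(x+h)-f(x)|^p\,dx$. Since $B$
is convex, $\Delta(2h)\le2^p\Delta(h)$. Hence the numbers
$$
J_j=\int_{2^{-j-1}<|h|\le2^{-j}}\frac{\Delta(h)}{|h|^{n+p}}\,dh,\qquad j\ge0,
$$
satisfy $J_j\le J_{j+1}$. For $0\le t\le s$ and $z=2^{-(1-t)p}$ we have, with
constants depending only on $p$,
$$
(1-t)E_t\sim(1-z)\sum_{j\ge0}z^jJ_j=J_0+\sum_{j\ge1}z^j(J_j-J_{j-1}).
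$$
The last expression is nondecreasing in $t$, so $(1-t)E_t\le C(1-s)E_s$.

Choose $t=\max\{0,\frac np-\frac nq\}\le s$, which does not depend on $s$.
Jensen's inequality gives $\|f-f_B\|_{L^p(B)}^p\le CE_t$, and this suffices if
$q\le p$. If $q>p$, use in addition the embedding
$W^{t,p}(B)\subset L^{np/(n-tp)}(B)=L^q(B)$ \cite[Theorem 6.7]{DPV}.
\end{proof}

\section{The case of arbitrary domains}

We first show that the fractional inequality is equivalent to one for the
gradient, whatever the geometry of $\O$.

\begin{theorem}\label{transfer}
Let $\O$ be a bounded domain, $b\in\R$, and $w$ an admissible weight with
constant $A$. Let $P$ and $F$ be the best constants, possibly infinite, in
\eqref{P} and \eqref{F} with $w$ in place of $d^a$. If \eqref{S} fails, then
$F=\infty$. If \eqref{S} holds, then
$$
C^{-1}(1-s)^{1/p}\tau^{s-1}P\le F\le C(1-s)^{1/p}\tau^{s-1}P,
$$
where $C$ depends only on $n,p,q,A$ and an upper bound for $|b|$.
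\end{theorem}

\begin{proof}
For a bump function of height $1$ and small radius $\rho$ about a fixed point
of $\O$, the left side of \eqref{F} is at least $c\rho^{n/q}$, while
$[f]\le C\rho^{n/p-s}$. So \eqref{S} is necessary. We assume it from now on.

Let $u$ be locally Lipschitz. For almost all $(x,h)$ with $|h|<\tau d(x)$,
$$
|u(x+h)-u(x)|^p\le|h|^p\int_0^1|\nabla u(x+th)|^p\,dt.
$$
The point $y=x+th$ satisfies $d(y)\sim\delta(x,x+h)$ and $|h|<2\tau d(y)$.
Therefore
\begin{align*}
[u]^p&\le C\int_\O|\nabla u(y)|^pd(y)^b\int_{|h|<2\tau d(y)}|h|^{(1-s)p-n}\,dh\,dy\\
&\le C\,\frac{\tau^{(1-s)p}}{1-s}\int_\O|\nabla u|^pd^{\tb},
\end{align*}
which gives the lower bound for $F$.

For the upper bound, suppose that $P$ and $[f]$ are finite, and apply Lemma
\ref{cover} with $\e=\tau/20$. Then $|x-z|<\tau d(x)$ and $\delta(x,z)\sim d_i$
for $x,z\in B_i^*$. Define
\begin{gather*}
\omega_i^p=(1-s)\,r_i^{sp-n}\int_{B_i^*}\int_{B_i^*}
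\frac{|f(z)-f(x)|^p}{|z-x|^{n+sp}}\,dz\,dx,\\
X^p=\sum_id_i^{\tb}r_i^{n-p}\omega_i^p,\qquad
Y^q=\sum_iw(x_i)r_i^n\omega_i^q .
\end{gather*}
Since $d_i^{\tb}r_i^{(s-1)p}=\e^{(s-1)p}d_i^b$, bounded overlap gives
\begin{equation}\label{X}
X\le C(1-s)^{1/p}\tau^{s-1}[f].
\end{equation}
Let $u=\sum_jf_{B_j}\varphi_j\in C^\infty(\O)$. If $2B_j$ meets $B_i$, Lemma
\ref{local} on $B_i^*$ shows that $|f_{B_j}-f_{B_i^*}|\le C\omega_i$. Hence
$|u-f_{B_i^*}|+r_i|\nabla u|\le C\omega_i$ on $B_i$. Using Lemma \ref{local}
again and summing over $i$, we get
\begin{equation}\label{split}
\|\nabla u\|_{L^p(\O,d^{\tb})}\le CX,\qquad\|f-u\|_{L^q(\O,w)}\le CY .
\end{equation}

To bound $Y$ we apply \eqref{P} to a second function. Fix an odd, nonzero
$\psi\in C_0^\infty(B(0,1/3))$ and set
$g(x)=\sum_i\omega_i\psi((x-x_i)/r_i)$. The terms have disjoint supports, so
$\|\nabla g\|_{L^p(\O,d^{\tb})}\le CX$. By symmetry and convexity,
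$\int_{\frac13B_i}|g-c|^q\ge\int_{\frac13B_i}|g|^q$ for every $c\in\R$. Thus
$$
Y\le C\inf_{c\in\R}\|g-c\|_{L^q(\O,w)}\le CPX .
$$
Together with \eqref{split} this gives $\inf_c\|f-c\|_{L^q(\O,w)}\le CPX$, and
\eqref{X} completes the proof.
\end{proof}

\begin{remark}
The upper bound uses \eqref{P} only for smooth functions. So, under \eqref{S},
the validity of \eqref{P} or \eqref{F} is unchanged if only functions in
$C^\infty(\O)$ are allowed, as in \cite{DD}. It is also independent of $\tau$.

Below we prove or disprove \eqref{P}, and pass to \eqref{F} by Theorem
\ref{transfer}. In every positive result, the constant in \eqref{F} is
therefore $C(1-s)^{1/p}\tau^{s-1}$ with $C=C(\O,p,q,a,\tb)$. The endpoint
values of $\tb$ do not depend on $s$.
\end{remark}

For $b$ negative enough no assumption on the domain is needed.

\begin{theorem}\label{every}
If $a\ge0$, $b\le(s-2)p$ and \eqref{S} holds, then \eqref{F} holds in every
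bounded domain.
\end{theorem}

\begin{proof}
Since $d$ is bounded and $\tb\le-p$, it suffices to prove \eqref{P} for $a=0$
and $\tb=-p$. Suppose that $|\nabla u|/d\in L^p(\O)\subset L^1(\O)$, and let
$U\in L^p(\R^n)^n$ be the extension of $\nabla u$ by zero.

We claim that $U$ is curl free in $\R^n$. Let $\psi\in C_0^\infty(\R^n)$ and
$\chi_\e=\min\{1,(d/\e-1)_+\}$. The function $\chi_\e\psi$ is Lipschitz with
compact support in $\O$, so
$\int_\O\big(\partial_iu\,\partial_j(\chi_\e\psi)
-\partial_ju\,\partial_i(\chi_\e\psi)\big)=0$. Hence
$$
\Big|\int_\O\chi_\e\,(U_i\partial_j\psi-U_j\partial_i\psi)\Big|
\le C\|\psi\|_\infty\int_{\{x\in\O:\,d(x)\le2\e\}}\frac{|\nabla u|}d ,
$$
and the claim follows by letting $\e\to0$.

Consequently $U=\nabla v$ for some $v\in W^{1,p}_{loc}(\R^n)$. As $\O$ is
connected, $u-v$ is constant in $\O$. The Sobolev--Poincar\'e inequality for
$v$ in a ball containing $\O$ now gives
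$$
\inf_{c\in\R}\|u-c\|_{L^q(\O)}\le C\|\nabla u\|_{L^p(\O)}
\le C\|\nabla u\|_{L^p(\O,d^{-p})}.
$$
\end{proof}

\section{The case of John domains}

We begin with an estimate in terms of the sets of points whose curves pass
through a given ball. It is stated for all $\beta\ge1$, since it will also be
used in the next two sections. The balls $B_i$ are those of Lemma \ref{cover}
with $\e=1/40$.

\begin{prop}\label{shadow}
Let $\O$ be a $\beta$-John domain and let $p\le q$ satisfy \eqref{S}. For each
$i$ let $S_i\subset\O$ be a measurable set containing every $y$ such that
$\g_y$ meets $B_i$. Suppose that, for some $\theta>0$ and $a_0,m\in\R$,
\begin{equation}\label{hyp}
d\le Cd_i^\theta\ \text{ on }S_i,\qquad\int_{S_i}d^{a_0}\le Cd_i^m,\qquad
\frac\sigma\beta\le\frac pq\big(m+\theta(a-a_0)\big).
\end{equation}
Then \eqref{P} and \eqref{F} hold in each of the following cases:
\begin{enumerate}
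\item $a>a_0$;
\item $a=a_0$ and $p=1$;
\item $a=a_0$, $p<q$ and $m>0$;
\item $a=a_0$ and $p=q$, with the weight $d^a$ replaced by $d^aL^{1-p}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u$ be locally Lipschitz with $\int_\O|\nabla u|^pd^{\tb}=1$. Put
$$
\omega_i^p=d_i^{p-n}\int_{B_i^*}|\nabla u|^p,\qquad E_i=d_i^\kappa\omega_i^p,
$$
so that $\sum_iE_i\le C$. By the Sobolev--Poincar\'e inequality in balls,
\begin{equation}\label{ball}
\int_{B_i}|u-u_{B_i}|^q\le C|B_i|\,\omega_i^q,\qquad
|u_{B_i}-u_{B_j}|\le C\omega_i\quad\text{if }B_i\cap B_j\ne\emptyset .
\end{equation}
Let $\bar u$ be the mean of $u$ on a fixed ball of the covering containing
$x_0$, and let $I(y)=\{j:B_j\text{ meets }\g_y\}$. As $\g_y$ is connected, any
two of these balls are linked by a chain of distinct balls of the same family,
each meeting the next. Hence
\begin{equation}\label{chain}
\omega_i+|u_{B_i}-\bar u|\le C\sum_{j\in I(y)}\omega_j\qquad\text{for }y\in B_i.
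\end{equation}

For $k\in\mathbb Z$ let $I_k=\{j:2^{-k-1}<d_j\le2^{-k}\}$. Only values of $k$
with $2^{-k}\le2\diam\O$ occur. If $\g_y(t)\in B_j$ with $j\in I_k$, then
$t\le C2^{-k/\beta}$. This initial arc of $\g_y$ is covered by
$C2^{k(1-1/\beta)}$ balls of radius $2^{-k}$, each of which meets a bounded
number of the $B_j$, $j\in I_k$. So $I(y)\cap I_k$ has at most
$C2^{k(1-1/\beta)}$ elements. Put
$$
G_k=\sum_{j\in I_k}E_j\chi_{S_j}.
$$
By H\"older's inequality,
$$
\sum_{j\in I(y)\cap I_k}\omega_j
\le C\,2^{k(1-\frac1\beta)(1-\frac1p)}\,2^{k\kappa/p}\,G_k(y)^{1/p}
=C\,2^{k\sigma/(\beta p)}G_k(y)^{1/p}.
$$
By the last condition in \eqref{hyp}, the right side of \eqref{chain} is
therefore at most $CT(y)$, where
$$
T=\sum_k2^{k\theta(a-a_0)/q}\,T_k,\qquad T_k=2^{km/q}G_k^{1/p}.
$$
Now \eqref{ball}, \eqref{chain} and bounded overlap give, for any admissible
weight $w$,
$$
\int_\O|u-\bar u|^qw\le C\sum_i\int_{B_i}T^qw\le C\int_\O T^qw .
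$$
It remains to bound the last integral. Minkowski's inequality in $L^{q/p}$ and
\eqref{hyp} yield
\begin{equation}\label{Tk}
\sum_k\|T_k\|_{L^q(\O,d^{a_0})}^p
\le\sum_k2^{kmp/q}\sum_{j\in I_k}E_j\Big(\int_{S_j}d^{a_0}\Big)^{p/q}\le C .
\end{equation}
Note also that $T_k(y)=0$ unless $2^{k\theta}d(y)\le C$.

In case (1), summing a geometric series gives
$$
d^{(a-a_0)/q}\,T=\sum_k(2^{k\theta}d)^{(a-a_0)/q}\,T_k\le C\sup_kT_k .
$$
Hence $\int T^qd^a\le C\sum_k\int T_k^qd^{a_0}\le C$, by \eqref{Tk} and
$q\ge p$.

Case (2) follows from \eqref{Tk} and the triangle inequality.

In case (3) we use Hedberg's splitting argument \cite{He}. Let
$H^p=\sum_k2^{km}G_k$, so that $\int H^pd^{a_0}\le C$. Since also $G_k\le C$,
$$
T\le C\sum_{k\in\mathbb Z}\min\big\{2^{km/q},\,2^{-km(\frac1p-\frac1q)}H\big\}
\le CH^{p/q},
$$
as one sees by splitting the sum where $2^{km/p}=H$. Thus
$\int T^qd^{a_0}\le C$.

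In case (4), at most $CL(y)$ of the terms $T_k(y)$ are nonzero. So
$T^pL^{1-p}\le C\sum_kT_k^p$, and \eqref{Tk} applies.
\end{proof}

\begin{prop}\label{suff}
Let $\O$ be a $\beta$-John domain, $\beta\ge1$, let $p\le q$ satisfy \eqref{S},
and let $b\le b_*$. Then \eqref{F} holds if $a>\dim_A\partial\O-n$, and in
particular if $a>0$. It holds for $a=0$ if $p<q$ or $p=1$. If $a=0$ and $p=q$,
it holds with the weight $L^{1-p}$ on the left.
\end{prop}

\begin{proof}
If $a_0=0$ or $a_0>\dim_A\partial\O-n$, then
\begin{equation}\label{aikawa}
\int_{\O\cap B(\xi,r)}d^{a_0}\le Cr^{n+a_0}\qquad(\xi\in\partial\O,\ r>0).
\end{equation}
This is clear for $a_0=0$. In the other case take
$\dim_A\partial\O<\nu<n+a_0$. The part of $\O\cap B(\xi,r)$ where
$2^{-j-1}r<d\le2^{-j}r$ has measure at most $C2^{j\nu}(2^{-j}r)^n$, and we sum
over $j\ge0$.

Let $\xi_i\in\partial\O$ be a nearest point to $x_i$. If $\g_y(t)\in B_i$, then
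$t\le Cd_i^{1/\beta}$, so we may take $S_i=\O\cap B(\xi_i,Cd_i^{1/\beta})$. By
\eqref{aikawa} and \eqref{sigmastar}, conditions \eqref{hyp} hold with
$\theta=1/\beta$ and $m=(n+a_0)/\beta$. Apply Proposition \ref{shadow} with
$\dim_A\partial\O-n<a_0<a$ for the first assertion, and with $a_0=0$ for the
others.
\end{proof}

For $\beta=1$ the condition on $a$ is necessary in each individual domain.

\begin{theorem}\label{john}
Let $\O$ be a John domain, let $p\le q$ satisfy \eqref{S}, let $a\in\R$, and
put $b=\frac{(n+a)p}q+sp-n$. The following are equivalent:
\begin{enumerate}
\item $d^a\in L^1(\O)$ and \eqref{F} holds;
\item $a>\dim_A\partial\O-n$.
\end{enumerate}
Both are true when $a\ge0$.
\end{theorem}

\begin{proof}
That (2) implies (1) follows from Proposition \ref{suff} and \eqref{aikawa}.
Assume (1), and let $\mu$ be the measure $d^a\,dx$ on $\O$. We first show that
\begin{equation}\label{growth}
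\mu(B(\xi,r))\le Cr^{n+a}\qquad(\xi\in\partial\O,\ 0<r\le2\diam\O).
\end{equation}
For $r\le r_0=d(x_0)/4$, the function $u(x)=\min\{1,(2-|x-\xi|/r)_+\}$ vanishes
on $B(x_0,2r_0)$. So \eqref{P} and \eqref{test} give
$$
\mu(B(\xi,r))^{p/q}\le Cr^{-p}\int_{\O\cap B(\xi,2r)}d^{\tb}.
$$
Write $\tb=\frac{ap}q+\zeta$, where $\zeta=p-n(1-\frac pq)\ge(1-s)p>0$. Split
the integral according to whether $d\le\e r$ or $\e r<d<2r$, and use H\"older's
inequality in the first part. This gives
$$
\mu(B(\xi,r))^{p/q}\le C\e^\zeta\mu(B(\xi,2r))^{p/q}+C_\e\,r^{(n+a)p/q}.
$$
For $\e$ small enough, $\Phi(r)=r^{-n-a}\mu(B(\xi,r))$ therefore satisfies
$\Phi(r)\le\frac12\Phi(2r)+C$ for $r\le r_0$. Since $\mu$ is finite, $\Phi$ is
bounded on $[r_0,2\diam\O]$ uniformly in $\xi$, and \eqref{growth} follows by
iteration.

Next we deduce (2) from \eqref{growth}. This is a one-sided version of the
known relation between Aikawa's integrability condition and the Assouad
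dimension, cf.\ \cite{LT}. By following a John curve from a point close to
$\xi'\in\partial\O$, we see that for $\rho\le\diam\O$ the set
$\O\cap B(\xi',\rho/2)$ contains a ball of radius $c\rho$ on which
$c\rho\le d\le\rho$. Fix $\xi\in\partial\O$ and $r\le\diam\O$, and let
$N_j\ge1$ be the cardinality of a maximal $2^{-j}r$-separated subset of
$\partial\O\cap B(\xi,r)$. Then
$$
N_j(2^{-j}r)^{n+a}\le C\mu\big(B(\xi,2r)\cap\{c2^{-j}r\le d\le2^{-j}r\}\big).
$$
Summing and using \eqref{growth}, we find an integer $J$, independent of $\xi$
and $r$, with $\sum_{j\ge1}N_j2^{-j(n+a)}\le J/2$. Hence
$N_j2^{-j(n+a)}\le\frac12$ for some $1\le j\le J$. With $\nu=n+a-1/J$ this gives
$N_j(2^{-j}r)^\nu\le r^\nu$, and in particular $\nu\ge0$.

So $\partial\O\cap B(\xi,r)$ is covered by balls centered on $\partial\O$ whose
radii lie in $[2^{-J}r,r/2]$ and have $\nu$-th powers adding up to at most
$r^\nu$. Given $\rho<r$, repeat this step for every ball of radius larger than
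$\rho$. The final radii lie in $(2^{-J}\rho,\rho]$, so there are at most
$(2^Jr/\rho)^\nu$ balls. Thus $\dim_A\partial\O\le\nu<n+a$.

Finally, \eqref{growth} is trivial when $a\ge0$, which proves the last
assertion.
\end{proof}

\section{The case of $\beta$-John domains}

We now come to the main result. Recall that $b_*$ is defined in \eqref{bstar}.

\begin{theorem}\label{main}
Let $\beta>1$, $1\le p,q<\infty$, $0<s<1$ and $a,b\in\R$. Inequality \eqref{F}
holds in every $\beta$-John domain of $\R^n$ if and only if $a\ge0$,
$\frac1p-\frac1q\le\frac sn$, and at least one of the following is true:
\begin{enumerate}
\item[(i)] $b<b_*$;
\item[(ii)] $b=b_*$, and $a>0$ or $p<q$ or $p=1$;
\item[(iii)] $b\le(s-2)p$.
\end{enumerate}
In that case the best constant is comparable to $(1-s)^{1/p}\tau^{s-1}$, with
constants depending only on $\O,p,q,a$ and $b+(1-s)p$.
\end{theorem}

\begin{proof}[Proof of sufficiency]
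Case (iii) is Theorem \ref{every}. Assume (i) or (ii), and first let $p\le q$.
Proposition \ref{suff} applies unless $a=0$ and $p=q>1$. In that case we are in
(i), that is, $\sigma<n$. Choose $q_1>p$ so close to $p$ that
$\sigma\le np/q_1$ and $\frac1p-\frac1{q_1}\le\frac sn$. Then \eqref{F} holds
with $q_1$, and hence with $q$.

If $q<p$, H\"older's inequality gives
$$
\|f-c\|_{L^q(\O,d^a)}\le|\O|^{\frac1q-\frac1p}\|f-c\|_{L^p(\O,d^{ap/q})}.
$$
Replacing $(q,a)$ by $(p,ap/q)$ changes neither $b_*$ nor conditions (i) and
(ii), so the previous case applies. The statement on the constant follows from
Theorem \ref{transfer}.
\end{proof}

To prove necessity we need functions that vary along thin corridors. A function
that is linear along a cylindrical corridor has infinite energy when
$\tb\le-1$. We therefore build the corridors from the following ``valve''.

\begin{lemma}\label{valve}
Let $0<\eta<1$, and write $x=(x_1,\bar x)\in\R\times\R^{n-1}$. There are a John
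domain $V$ with
$$
(-1,2)\times\{|\bar x|<1\}\subset V\subset(-1,2)\times\{|\bar x|<3/2\}
$$
and a locally Lipschitz function $g$ on $V$ such that $g=0$ for
$x_1\le-\frac12$, $g=1$ for $x_1\ge\frac32$, and
$|\nabla g(x)|\le C\dist(x,\partial V)^\eta$ almost everywhere.
\end{lemma}

\begin{proof}
Let $K\subset\R^2$ be the von Koch arc from $(0,0)$ to $(1,0)$ with similarity
ratio $4^{-1/(1+\eta)}\in(\frac14,\frac12)$. It lies in a closed isosceles
triangle erected on the segment $[0,1]\times\{0\}$, of height less than
$\frac12$. As is well known (see \cite{As}), its natural parametrization
$\phi:[0,1]\to K$ satisfies
\begin{equation}\label{koch}
|\phi(t)-\phi(t')|\sim|t-t'|^{1/(1+\eta)}.
\end{equation}
Let $\Gamma$ be the union of $K$ with the rays $(-\infty,0]\times\{0\}$ and
$[1,\infty)\times\{0\}$. Let $D$ be the component of $\R^2\setminus\Gamma$
containing the lower half-plane, and let $D_0=D\cap((-1,2)\times(-1,\infty))$.
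By \eqref{koch} and the position of the triangle, any two points of the Jordan
curve $\partial D_0$ bound a subarc whose diameter is at most $C$ times their
distance. Hence $D_0$ is a quasidisk, and so a John domain \cite{GH}.

Define $h$ on $\Gamma$ as $0$ on the left ray, $\phi^{-1}$ on $K$, and $1$ on
the right ray. By \eqref{koch}, $|h(\xi)-h(\xi')|\le C|\xi-\xi'|^{1+\eta}$ on
$\Gamma$. Apply Lemma \ref{cover} to $D$ with $\e=1/40$, let $\xi_i\in\Gamma$
be a nearest point to the center of $B_i$, and set $G=\sum_ih(\xi_i)\varphi_i$.
If $2B_j$ meets $B_i$, then $|h(\xi_j)-h(\xi_i)|\le Cd_i^{1+\eta}$. Therefore
$|\nabla G|\le C\dist(\cdot,\Gamma)^\eta$. At points of $D_0$ with
$x_1\le-\frac12$, all the $\xi_i$ that contribute lie on the left ray, so
$G=0$. Likewise $G=1$ at points of $D_0$ with $x_1\ge\frac32$.

Finally we rotate. Let $\pi(x)=(x_1,|\bar x|-1)$, and put
$$
V=\{x:-1<x_1<2,\ \pi(x)\in D\},\qquad g=G\circ\pi .
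$$
As $\pi$ is $1$-Lipschitz,
$$
\dist(x,\partial V)\ge\min\{\dist(\pi(x),\Gamma),\,x_1+1,\,2-x_1\}.
$$
Since $\dist(\pi(x),\Gamma)\le\frac32$, this gives the gradient bound for
$-\frac12\le x_1\le\frac32$, and elsewhere $\nabla g=0$. It also shows that $V$
is a John domain with center $(\frac12,0)$. Indeed, from a point off the axis
we follow, in its meridian half-plane, the lift of a John curve of $D_0$ ending
at $(\frac12,-\frac12)$, and then a radius. From a point on the axis we follow
the axis.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
By Theorem \ref{transfer}, \eqref{S} is necessary and we may work with
\eqref{P}. If (iii) fails, that is, if $\tb>-p$, fix $\eta\in(0,1)$ with
$\eta p+\tb\ge0$. Otherwise fix any $\eta\in(0,1)$. Let $V$ and $g$ be given by
Lemma \ref{valve}.

\smallskip
\emph{Step 1: a tree of corridors.}
Let $R_0$ be an open cube of small side $r$, with edges parallel to the axes,
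and let $N\ge1$. Put
$$
t_k=2^{-k/n}r,\qquad\rho_k=t_k^\beta .
$$
The indices of the coordinate vectors $e_k$ are read modulo $n$. The cube $R_0$
is the only box of generation $0$. From each box of generation $k<N$ remove the
closed slab of thickness $4\rho_k$, orthogonal to $e_{k+1}$, that is symmetric
about the center of the box. The two remaining boxes are its children. Thus
there are $2^k=(r/t_k)^n$ boxes of generation $k$.

If the slabs had thickness zero, the sides of these boxes would lie in
$[t_k/2,2t_k]$. The slabs shorten each side by at most
$C\sum_{l<k}\rho_lt_k/t_l\le Cr^{\beta-1}t_k$. Since $\beta>1$, there is
$r_0=r_0(n,\beta)\le\frac14$ such that, for $r\le r_0$, all these sides are at
least $t_k/4$ and $\rho_k\le t_k/1000$.

Let $R$ be a box of generation $k$, with center $c_R$ and, if $k\ge1$, parent
$R^-$. Let $\Lambda_R$ be the segment from $c_R$ to $c_{R^-}$, or to $c_R-re_n$
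if $k=0$. It is parallel to $e_k$, and its length lies between $t_k/8$ and
$Ct_k$. Let $\ell_R(x)$ be the coordinate of $x$ along $\Lambda_R$, measured
from $c_R$. The open \emph{piece} $Z_R$ is the union of
\begin{itemize}
\item the tube $\{x:\dist(x,\Lambda_R)<\rho_k\}$;
\item $M_k=\lfloor t_k/(60\rho_k)\rfloor\sim t_k^{1-\beta}$ congruent copies of
$\rho_kV$, placed end to end with axis on $\Lambda_R$, in the region
$t_k/20\le\ell_R\le t_k/10$;
\item if $k=N$, the \emph{room} $B(c_R,t_N/20)\subset R$.
\end{itemize}
The tube and the valves lie within $2\rho_k$ of $\Lambda_R$. For $k<N$, the
segment $\Lambda_R$ lies in the middle hyperplane of the slab removed from $R$.
For $k\ge1$, it is at distance at least $t_k/8$ from $\partial R^-$ and at
least $2\rho_{k-1}$ from the sibling of $R$. Therefore:
\begin{enumerate}
\item[(a)] $Z_R$ does not meet the children of $R$;
\item[(b)] for $k\ge1$, $Z_R\subset R^-$ and $Z_R$ does not meet the sibling of
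$R$.
\end{enumerate}
It follows that
\begin{enumerate}
\item[(c)] the only pieces meeting $R$ are those of $R$ and of its descendants.
\end{enumerate}
Indeed, (a) excludes the ancestors of $R$, and (b) excludes the boxes disjoint
from $R$.

Consider now the cylinder
$$
U_R=\{x:t_k/40<\ell_R(x)<t_k/9,\ \dist(x,\Lambda_R)<2\rho_k\}\subset R .
$$
It misses the children of $R$, and hence the rooms of the descendants of $R$
and the pieces of generation at least $k+2$. It also misses the tubes and
valves of the children, on which $|\ell_R|<2\rho_k$. So
\begin{enumerate}
\item[(d)] $Z_R$ is the only piece meeting $U_R$.
\end{enumerate}

\smallskip
\emph{Step 2: the domain.}
Start from the Lipschitz domain
$$
\O_0=\big((-3,3)^{n-1}\times(-3,0)\big)\setminus
\big([-1,1]^{n-1}\times[-2,-1]\big).
$$
For $j\ge1$ carry out Step 1 with
\begin{equation}\label{rN}
r=2^{-j}r_0,\qquad N=2^{j^2},\qquad R_0=(r,2r)^{n-1}\times(0,r),
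\end{equation}
and let $\mathcal T_j$ be the union of the pieces. The $\mathcal T_j$ are
pairwise disjoint and stand on the top face of $\O_0$, which they meet only
through the tube of generation $0$. Their translates $\mathcal T_j-2e_n$ stand
on the floor of the cavity. Set
$$
\O=\O_0\cup\bigcup_j\mathcal T_j\cup\bigcup_j(\mathcal T_j-2e_n).
$$

We check that $\O$ is a $\beta$-John domain. A point $y\in Z_R$, with $R$ of
generation $k$, lies in a ball centered on $\Lambda_R$ and contained in $Z_R$,
or in a valve. So it is joined to $\Lambda_R$ by a curve of length at most
$Ct_k$ on which $d\ge ct$ at arc length $t$. Continue along $\Lambda_R$ and the
segments of the successive ancestors. On the segment of generation $l$ we have
$d\ge t_l^\beta$, and the length travelled is at most $Ct_l$. We arrive, after
a length at most $Cr$, at a point of $\O_0$ where $d\ge r/2$. From there we
follow a John curve of $\O_0$, on which $d\ge\max\{r/2-t,ct\}\ge c(r+t)$ at arc
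length $t$. No constant depends on $j$, as required.

\smallskip
\emph{Step 3: $a\ge0$ is necessary.}
Let $\mu$ be the measure $d^a\,dx$ on $\O$. We have $d\sim t_N$ on the
concentric half of each room. So each room of $\mathcal T_j$ has $\mu$-measure
at least $ct_N^{n+a}$, and their union has $\mu$-measure at least $cr^nt_N^a$.
If $a<0$, this tends to infinity with $j$. Take a smooth $u$ that equals $1$
near the closed cavity and vanishes outside a small neighborhood of it. Then
$\nabla u$ has compact support in $\O$, whereas the left side of \eqref{P} is
infinite by \eqref{test}.

From now on $a\ge0$, so $\mu$ is finite, and we assume that (iii) fails.

\smallskip
\emph{Step 4: test functions.}
Fix a tree $\mathcal T_j$ and numbers $v_R$ indexed by its boxes, with
$v_{R_0}=0$. Let $u=0$ on $\O_0$, on $Z_{R_0}$ and on all the other trees. If
$R$ has generation $k\ge1$, define $u$ on $Z_R$ as follows. It equals $v_R$ on
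the side of the valves containing $c_R$, and $v_{R^-}$ on the other side.
Across each valve it changes by $(v_{R^-}-v_R)/M_k$, following a rescaled copy
of $g$.

These definitions agree on overlaps. Suppose that $Z_R$ meets $Z_Q$, where
$Q\ne R$ has generation at most $k$. By (b) and (c), $Q$ is the parent or the
sibling of $R$, and the intersection lies outside $R$. There $\ell_R\ge t_k/8$,
so the value given by $Z_R$ is $v_{R^-}$. If $Q$ is the sibling, it gives the
same value by symmetry. If $Q=R^-$, then $|\ell_Q|<2\rho_{k-1}$ on the
intersection, so $Q$ gives the value $v_Q=v_{R^-}$. Hence $u$ is locally
Lipschitz in $\O$.

In a valve of $Z_R$ we have $d\le2\rho_k$ by (d), and $d$ is at least the
distance to the boundary of the valve. By Lemma \ref{valve} and
$\eta p+\tb\ge0$,
$$
|\nabla u|^pd^{\tb}\le C\,\frac{|v_R-v_{R^-}|^p}{M_k^p}\,\rho_k^{\tb-p}
\Big(\frac d{\rho_k}\Big)^{\eta p+\tb}
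\le C\,\frac{|v_R-v_{R^-}|^p}{M_k^p}\,\rho_k^{\tb-p}.
$$
The valves of $Z_R$ have total volume at most $CM_k\rho_k^n$, and
$M_k^{1-p}\rho_k^\kappa\sim t_k^\sigma$ by \eqref{exponents}. Thus
\begin{equation}\label{energy}
\int_\O|\nabla u|^pd^{\tb}\le C\sum_{k=1}^Nt_k^\sigma
\sum_{R\text{ of generation }k}|v_R-v_{R^-}|^p,
\end{equation}
with $C$ independent of $j$.

\smallskip
\emph{Step 5: conclusion.}
Suppose that \eqref{P} holds in $\O$. We use \eqref{test} and \eqref{energy}
with three choices of $v_R$, and let $j\to\infty$ in \eqref{rN}.

First let $v_R=1$ for one box of generation $N$ and $v_R=0$ otherwise. Then
$t_N^{(n+a)/q}\le Ct_N^{\sigma/p}$, so $\sigma\le(n+a)p/q$.

Next let $v_R=1$ for all boxes of generation $N$ and $v_R=0$ otherwise. Then
$(r^nt_N^a)^{1/q}\le C(r^nt_N^{\sigma-n})^{1/p}$. Since $t_N$ tends to zero
faster than any power of $r$, we get $\sigma\le n+ap/q$. These two bounds say
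that $\sigma\le\sigma_*$, that is, $b\le b_*$.

It remains to exclude $b=b_*$ when $a=0$, $q\le p$ and $p>1$. In this case
$\sigma=n$. Let $v_R=k/N$ for the boxes of generation $k$. Then $u=1$ on all
the rooms of $\mathcal T_j$, and
\begin{equation}\label{logenergy}
\int_\O|\nabla u|^pd^{\tb}\le C\sum_{k=1}^N2^kt_k^nN^{-p}=Cr^nN^{1-p}.
\end{equation}
So $r^{n/q}\le C(r^nN^{1-p})^{1/p}$. This is false for large $j$, because $N$
grows faster than any power of $1/r$.
\end{proof}

In the exceptional case with $p=q$ the loss is exactly logarithmic.

\begin{theorem}\label{log}
Let $\beta>1$, $p=q>1$, $a=0$ and $b=b_*$. In every $\beta$-John domain,
$$
\inf_{c\in\R}\int_\O\frac{|f-c|^p}{L^{p-1}}\le C(1-s)\,\tau^{(s-1)p}\,[f]^p,
$$
with $C$ independent of $s$ and $\tau$. If $b_*>(s-2)p$, there is a
$\beta$-John domain in which $L^{p-1}$ cannot be replaced by $L^\nu$ for any
$\nu<p-1$.
\end{theorem}

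\begin{proof}
The inequality follows from Proposition \ref{suff} and Theorem \ref{transfer}.
For the second assertion we may assume $\nu\ge0$, and we use the domain just
constructed. On the concentric halves of the rooms of $\mathcal T_j$ we have
$L\sim N$. By Theorem \ref{transfer}, \eqref{test} and \eqref{logenergy}, the
inequality with $L^\nu$ implies $r^nN^{-\nu}\le Cr^nN^{1-p}$ for all $j$. Hence
$\nu\ge p-1$.
\end{proof}

\begin{remark}
Take $a=\tb=0$ and $p=q=(n-1)(\beta-1)>1$, so that $\sigma=n$. The construction
gives a $\beta$-John domain in which the classical Poincar\'e inequality in
$L^p$ fails. So the sufficient condition $p>(n-1)(\beta-1)$ of
\cite[Theorem 10]{SS} cannot be relaxed to equality when $p>1$.
\end{remark}

\begin{remark}
The necessity of $b\le b_*$ in \cite[Theorem 4.3]{DD} is proved there in detail
for $a=b=0$. Theorem \ref{every} shows that it does not extend to
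$b\le(s-2)p$. For example, if $n=3$, $p=q=1$, $a=0$ and $\beta>3$, then
\eqref{F} holds with $b=s-2$, which is larger than $b_*=s-3+3/\beta$.
\end{remark}

\section{The case of H\"older-$\alpha$ domains}

Let $0<\alpha\le1$. A bounded domain $\O$ is H\"older-$\alpha$ if each
$\xi\in\partial\O$ is the center of a ball $B(\xi,\rho)$ in which $\O$
coincides, in suitable orthogonal coordinates $x=(x',x_n)$, with a set
$\{x_n>\phi(x')\}$, where $\phi$ is $\alpha$-H\"older on $\R^{n-1}$. As in
\cite{DMRT,DD}, the gain over general $1/\alpha$-John domains comes from using
vertical curves. The next theorem removes the restrictions $a=0$ and $p>1$ of
\cite[Theorem 5.1]{DD}, and the restriction $p=q$ of \cite{LO1}.

\begin{theorem}\label{holder}
Let $\O$ be a H\"older-$\alpha$ domain, let $1\le p\le q<\infty$ satisfy
\eqref{S}, and let $a>-\alpha$. Then \eqref{F} holds for
$$
b\le b_\alpha:=p(s-1+\alpha)+p(n-1+\alpha)\Big(\frac1q-\frac1p\Big)+\frac{ap}q .
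$$
\end{theorem}

\begin{proof}
In one of the above balls put $h(x)=x_n-\phi(x')$. For
$x\in\O\cap B(\xi,\rho/2)$, $d(x)$ is the distance from $x$ to the set
$\{z_n\le\phi(z')\}$. Hence $d$ is nondecreasing in $x_n$ there, and
\begin{equation}\label{hd}
d\le h\le d+Cd^\alpha\le Cd^\alpha .
\end{equation}
Cover $\partial\O$ by finitely many of the balls $B(\xi,\rho/4)$. If $y\in\O$
lies in one of them, let $\g_y$ begin with the segment $y+te_n$,
$0\le t\le\rho/4$, in the corresponding coordinates. On this segment
$d\ge ct^{1/\alpha}$ by \eqref{hd}. The upper ends of these segments, and the
points of $\O$ outside the chosen balls, lie in a compact subset of $\O$. We
join them to a fixed $x_0$ by curves of bounded length on which $d\ge c_0>0$.
The resulting curves $\g_y$ are $\beta$-John curves with $\beta=1/\alpha$.

Fix $a_0$ with $-\alpha<a_0<\min\{a,0\}$. By \eqref{hd},
$d^{a_0}\le Ch^{a_0/\alpha}$ in each of the chosen balls, so
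$d^{a_0}\in L^1(\O)$. If $d_i\ge c_0/2$, take $S_i=\O$. Otherwise $\g_y$ can
meet $B_i$ only at a point $z$ of its initial segment, and then $y'=z'$,
$h(y)\le h(z)$ and $d(y)\le d(z)$. So we may take for $S_i$ the union, over the
chosen balls, of the sets
$$
\{y\in\O\cap B(\xi,\rho/4):\ |y'-x_i'|<d_i,\ h(y)\le Cd_i^\alpha,\ d(y)\le2d_i\}.
$$
In both cases $d\le Cd_i$ on $S_i$, and
$$
\int_{S_i}d^{a_0}\le Cd_i^{n-1}\int_0^{Cd_i^\alpha}t^{a_0/\alpha}\,dt
\le Cd_i^{n-1+\alpha+a_0}.
$$
Thus the first two conditions in \eqref{hyp} hold with $\theta=1$ and
$m=n-1+\alpha+a_0$. The third reads
$\kappa+(1-\alpha)(p-1)\le(n-1+\alpha+a)p/q$, which is $b\le b_\alpha$. Case
(1) of Proposition \ref{shadow} concludes the proof.
\end{proof}

The cusp used in \cite{DD} shows that the bound on $b$ is optimal whenever
$b_\alpha\ge(s-1)p-1$. We make no claim of optimality for smaller values of
$b_\alpha$.

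\begin{theorem}
Let $p\le q$, $a>-\alpha$ and $b>\max\{b_\alpha,(s-1)p-1\}$. Then \eqref{F}
fails in the H\"older-$\alpha$ domain $\O=\{x:|x'|^\alpha<x_n<1\}$.
\end{theorem}

\begin{proof}
Near the origin $d(x)\sim x_n^{1/\alpha}-|x'|$. For small $t$, let $u$ be a
function of $x_n$ that equals $1$ on $[2t,3t]$, vanishes outside $[t,4t]$, and
satisfies $|\nabla u|\le1/t$. Since $a>-1$ and $\tb>-1$, \eqref{P} and
\eqref{test} would give
$$
\big(t^{1+(n-1+a)/\alpha}\big)^{1/q}\le C\big(t^{1-p+(n-1+\tb)/\alpha}\big)^{1/p}.
$$
Letting $t\to0$ forces $b\le b_\alpha$. So \eqref{P} fails, and by Theorem
\ref{transfer} so does \eqref{F}.
\end{proof}

\end{document}
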